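\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\eps{\varepsilon}
\def\E{{\sf E}}
\def\Pr{{\sf P}}
\def\dd{\delta_\square}
\def\Row{{\rm Row}}
\def\Riv{{\rm Riv}}

\title{Limits of locally grown graph sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi found the limits of several dense graph sequences that grow by simple random rules. We determine which limits a local rule can have. Such a rule inspects a bounded number of uniformly random nodes and attaches new nodes according to a finite table. It has no clock and no memory, and it never alters the existing graph. We construct one rule, with two node colors and one real parameter, for which every graphon is the almost sure limit at some value of the parameter. The same rule produces every random limit and every compact connected set of limit points. For rational tables, the almost sure limits are exactly the limits of computable graph sequences, and here one color does not suffice. Almost sure convergence is undecidable, even without colors.
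\end{abstract}

\section{Introduction}

Growing networks were among the first motivations for the theory of graph limits. A network that is built by repeating a simple random operation may be expected to settle down, and its limit should then describe it. In \cite{BCLSV} this was confirmed for uniform, ranked, prefix and preferential attachment, and further examples were treated in \cite{JS,RS}. The last section of \cite{BCLSV} turns the question around and asks for growth rules with a prescribed limit $W$. The rules given there consult $W$ itself at every step.

Two general questions lie behind these examples. Which limits can be produced by a rule that is finite and local? And can we tell from the rule whether its graphs converge? In this paper we answer both.

Our rules are very restricted. In each step a bounded number of nodes is sampled uniformly, a bounded number of new nodes is added, and the edges from a new node to an old one are read from a finite table. Nodes may receive one of finitely many colors at birth. The rule knows neither the size of the graph nor the ages of the nodes, and no color or adjacency is ever changed.

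We prove that one such rule, with two colors and one biased coin, imitates every random graph sequence whose consecutive terms approach each other in the cut distance (Theorem \ref{THM:MAIN}). Only the bias of the coin has to be adjusted. In particular, {\it every graphon is the almost sure limit of a locally grown sequence}. If the probabilities in the table must be rational, then a graphon is such a limit {\it if and only if it is the limit of a computable sequence of graphs} (Theorem \ref{THM:RAT}). Rules without colors achieve the same for graphons that omit some induced subgraph, but the characterization fails for them in general (Proposition \ref{PROP:PLAIN}). Already for rules without colors, almost sure convergence is $\Pi^0_3$-complete (Theorem \ref{THM:UND}).

It was known that local random rules can oscillate: see \cite{HJ} for types in preferential attachment, and \cite{GHSS} for flip processes on a fixed node set. Our results also have analogues in extremal graph theory. Linear inequalities between subgraph densities are undecidable \cite{HN}, and every graphon is a part of a finitely forcible graphon \cite{CKM}, even a part of measure $1-\eps$ \cite{KLNS}. Here the prescribed graphon is the whole limit. The closest result in spirit is the description of limit measures of cellular automata by Hellouin de Menibus and Sablik \cite{HS}. From it we take the plan of running a computation on a part of vanishing density.

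Computation by randomly meeting finite-state agents is well studied \cite{AADFP,MS}, but such agents can change their states, and ours cannot. An operation that has become possible stays possible, and will be repeated. So every computation branches into infinitely many incompatible copies, and no bounded sample can certify that a copy is the first one. We arrange that every copy except the first carries evidence against itself, and show that all these copies together have only a finite influence on the growth.

\section{Preliminaries}

We recall what is needed about graph limits, define local rules, and make two reductions.

\subsection{Graph limits and the cut distance}

A {\it graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We identify a graph with the step function given by its adjacency matrix. The homomorphism density of $F$ in $W$ is denoted by $t(F,W)$, and the cut distance by $\dd$. We use the following facts from \cite{BCLSV1,LSz1,LSz2}.

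After identifying graphons at distance $0$, the metric $\dd$ gives a compact space in which the finite graphs are dense. Convergence in $\dd$ is equivalent to convergence of all densities, and $|t(F,U)-t(F,W)|\le4|E(F)|\,\dd(U,W)$. The initial segments of the infinite $W$-random graph tend to $W$ with probability $1$.

A {\it blow-up} of a graph replaces each node by a set of nonadjacent twins. It is {\it balanced} if these sets have equal sizes. The distance of two finite graphs is the infimum of the cut norm of the difference of two balanced blow-ups on a common node set. Blow-ups attaining it within a given error can be found algorithmically, by searching a fine rational grid of fractional overlays.

A graph {\it omits} $F$ if it has no induced subgraph isomorphic to $F$. A graphon $W$ omits $F$ if the $W$-random graphs do so almost surely. A graph is {\it twin-free} if its nodes have distinct neighborhoods.

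\subsection{Local growth rules}

Fix an integer $k$ and a finite set of node colors. Let $v_1,\dots,v_k$ be nodes of a colored graph. Their {\it view} consists of their colors and of the adjacencies and equalities between them. The {\it type} of a node $u$ consists of its color and the set of those $i$ for which $uv_i$ is an edge. A {\it move} is a nonempty finite colored graph, together with a set of types for each of its nodes.

A {\it local rule} assigns to every view a finitely supported probability distribution on moves. Starting from a finite {\it seed} $G_1$, we obtain $G_{n+1}$ from $G_n$ as follows. We choose $v_1,\dots,v_k$ independently and uniformly, and draw a move from the distribution belonging to their view. We add the graph of the move, and join each of its nodes to all old nodes of the types listed for it. Colors are ignored when we take limits.

The rule is {\it rational} if all its probabilities are rational, {\it deterministic} if every view has just one move, and {\it plain} if there is only one color.

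\begin{example}[Copying]
To {\it copy} $v_1$ means to add a node of the same color, joined to the neighbors of $v_1$. This is a deterministic rule with $k=1$. It grows a blow-up of the seed whose class sizes form a P\'olya urn, so its limit is a random step function. The rules constructed below copy a random node in all but a vanishing fraction of their steps.
\end{example}

\subsection{Slowly changing sequences}

A graph sequence $(H_m)$ is {\it slowly changing} if $\dd(H_m,H_{m+1})\to0$. Convergent sequences have this property, and so do all sequences grown by local rules. We say that $(G_n)$ {\it follows} $(H_m)$ if $\dd(G_n,H_{m(n)})\to0$ for some nondecreasing sequence $m(n)$ that takes all sufficiently large values. This relation is transitive, and it implies that the two sequences have the same limit points.

For a graph $T$ on $\{1,2,\dots\}$, let $T_i$ be the subgraph induced by the first $i$ nodes.

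\begin{lemma}\label{LEM:PATH}
There is an algorithm that reads a graph sequence $(H_m)$ and writes down an infinite graph $T$ node by node, with the following properties.

{\rm(a)} If $(H_m)$ is slowly changing, then $(T_i)$ follows it.

{\rm(b)} The nodes of $T$ split into two sets, each inducing a disjoint union of blow-ups of graphs $H_m$.
\end{lemma}

\begin{proof}
For $m\ge1$, find $L_m$ and maps $f_m:[L_m]\to V(H_m)$ and $g_m:[L_m]\to V(H_{m+1})$, each with fibers of equal size, such that the two resulting blow-ups on $[L_m]$ differ by at most $\eps_m=\dd(H_m,H_{m+1})+1/m$ in the cut norm. Let $g_0:[L_0]\to V(H_1)$ be a bijection.

Divide the positive integers into consecutive blocks $V_1,V_2,\dots$, where $|V_m|$ is a multiple of $L_{m-1}$ and
\[
|V_m|\ge m\,(L_m+|V_1|+\dots+|V_{m-1}|).
\]
Number the nodes of $V_{m+1}$ cyclically by $[L_m]$. A node with number $j$ gets the label $g_m(j)$ and, if $m\ge1$, the old label $f_m(j)$. Two nodes of $V_m$ are joined if their labels are adjacent in $H_m$. A node of $V_m$ is joined to a node of $V_{m+1}$ if the label of the first and the old label of the second are adjacent in $H_m$. There are no other edges. Separating the even and the odd blocks gives (b).

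Let $i\in V_{m+1}$. Delete from $T_i$ the blocks before $V_m$ and the last incomplete cycle of numbers, which is at most $i/m$ nodes. What remains differs from a balanced blow-up of $H_m$ only inside $V_{m+1}$, and the difference has cut norm at most $\eps_m$. Hence $\dd(T_i,H_m)\le\eps_m+O(1/m)$, which gives (a).
\end{proof}

\subsection{Machines that never overwrite}\label{SEC:MACH}

A {\it generator} is a program that may toss a coin of bias $p$, and that with probability $1$ writes down an infinite graph $T$ node by node. We may take it to be a counter machine \cite{Min}, with $\ell-1\ge2$ counters. We turn it into a pointer machine (compare \cite{Sch}) that stores each configuration in a new {\it record}.

A record $X$ has a state from a finite set, a parent $\pi_0(X)$, pointers $\pi_1(X),\dots,\pi_\ell(X)$ to ancestors, and a set $\Row(X)$ of ancestors. The first record, the {\it root}, has a state of its own, no parent and empty $\Row$, and its other pointers point to itself.

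One step of the machine creates a child $X'$ of $X$. The states of $X,\pi_1(X),\dots,\pi_\ell(X)$ and one coin toss determine the state of $X'$ and the choices
\begin{align*}
\pi_j(X')&\in\{X,\ \pi_j(X),\ \pi_j(\pi_j(X))\}\qquad(1\le j<\ell),\\
\pi_\ell(X')&\in\{X,\ \pi_\ell(X),\ \pi_0(\pi_\ell(X))\},\\
\Row(X')&\in\{\emptyset,\ \Row(X),\ \Row(X)\cup\{\pi_\ell(X)\}\}.
\end{align*}

These operations suffice. The state of $X$ tells whether counter $j$ is zero. If it is not, its value is one more than its value at $\pi_j(X)$. The three choices for $\pi_j(X')$ then increase, keep and decrease the counter. In the last case the zero flag is taken from the state of $\pi_j(X)$.

The nodes of $T$ are represented by the records in a special state, called {\it active}. To write a new node, the machine clears $\Row$ and moves $\pi_\ell$ from the current record back to the root. On the way it inserts into $\Row$ the active records that represent neighbors of the new node. Then it creates an active record. Thus $T$ is the graph on the active records in which $X$ is joined to the members of $\Row(X)$.

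\section{A local rule that follows a generator}

Throughout this section we fix a generator. We construct a rule with two colors, black and white, and prove that its graphs follow $(T_i)$.

\subsection{The graphs}

A record will get many children, so the records form a growing tree. Every path from the root is a run of the machine. The {\it rivals} of a record are defined at its birth. The root has none, and for a child $X'$ of $X$,
\[
\Riv(X')=\Riv(X)\cup\{\text{children of $X$ born before $X'$}\}.
\]
A record is {\it true} if it has no rivals, and {\it false} otherwise. So the true records are the root, its first child, the first child of that child, and so on.

The nodes of $G_n$ are divided into {\it species}, each consisting of nonadjacent twins. Every record $X$ has $\ell+5$ {\it basic} species
\[
I_X,\quad B_X,\quad D_X,\quad R_X,\quad P^0_X,\dots,P^\ell_X .
\]
An active record also has a {\it mold} $M_X$ and an {\it output} $O_X$, which may be empty. There is one further output $O_0$, whose nodes are called {\it blank}. All these species are white. The following pairs are completely joined, and there are no other edges between white nodes:
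\begin{itemize}
\item $I_X$ and every other species of $X$;
\item $P^j_X$ and $B_{\pi_j(X)}$;
\item $D_X$ and $P^0_Y$, for $Y\in\Riv(X)$;
\item each of $R_X,M_X,O_X$ and each of $M_Y,O_Y$, for $Y\in\Row(X)$.
\end{itemize}
The {\it role} of a white node is the symbol of its species without the subscript $X$. For $I_X$ the role also includes the state of $X$, and blank nodes have a separate role. There are finitely many roles.

Let $A$ be a twin-free graph on $[q]$ without nontrivial automorphisms, where $q$ is at least the number of roles. The black species $A_1,\dots,A_q$ form a blow-up of $A$. We assign different black species to different roles, and join each white node to the black species of its role and to no other black node.

All species other than the outputs are called {\it control} species. The seed consists of the black species, the basic species of the root, and $O_0$, with two nodes each.

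\subsection{The rule}

Put
\[
h=(\ell+1)(\ell+5),\qquad K=q+2h,\qquad d=q+K=2(q+h).
\]
We denote the sample by $v,a_1,\dots,a_q,w_1,\dots,w_K$. We first check that all the $a_i$ are black, and that $a_ia_j$ is an edge exactly when $ij\in E(A)$. If this fails, we copy $v$.

If the check succeeds, then the $a_i$ lie in different species, because $A$ is twin-free. As $A$ has no nontrivial automorphism, $a_i\in A_i$ for all $i$. Hence the type of any node reveals its role, or its species if it is black. We now look for one of four patterns.

\smallskip\noindent{\it Birth at $X$.} The nodes $w_1,\dots,w_h$ belong to the basic species of $X,\pi_1(X),\dots,\pi_\ell(X)$, in a fixed order beginning with $I_X$, and $w_{K-1}=w_K$. We toss the coin and create the corresponding child of $X$, with two nodes in each of its control species.

\smallskip\noindent{\it Thinning.} All of $w_1,\dots,w_K$ lie in $A_1$. If $v$ is a control node, we add a blank node.

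\smallskip\noindent{\it Objection to $X$.} We have $w_1\in D_X$, $w_2\in I_X$, and $w_3\in P^0_Y$ for some $Y\in\Riv(X)$. If $v\in M_X\cup O_X$, we add a blank node.

\smallskip\noindent{\it Exchange at $X$.} We have $w_1,\dots,w_{12}\in M_X$ and $w_{13}\in I_X$. If $v$ is blank, we add a node to $O_X$. If $v\in O_X$, we add a blank node.

\smallskip\noindent In all remaining cases we copy $v$. The patterns exclude each other, since they require different things of $w_1$, and they do not involve $v$.

\begin{lemma}
This is a local rule, and it preserves the structure described above.
\end{lemma}

\begin{proof}
A white node outside $I_X$ belongs to $X$ exactly when it is adjacent to a node of $I_X$. Pointers and rivals are given by adjacency as well. So the patterns, the conditions on $v$, and the states needed in a birth can all be read from the view.

We must also describe the old neighbors of every new node by types. For black neighbors this was noted above. A blank node has no white neighbors, and a new node of $O_X$ has the same white neighbors as $w_1$.

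Consider the birth of a child $X'$ of $X$. The species $I_{X'}$ and $B_{X'}$ have no old white neighbors. Those of $P^j_{X'}$ are the nodes of role $B$ adjacent to one particular sample node, which lies in $I_X$, or in a pointer species of $X$ or of $\pi_j(X)$. Those of $D_{X'}$ are the nodes of role $P^0$ adjacent to $D_X$ or to $B_X$. Finally, $R_{X'}$ and $M_{X'}$ have either no old white neighbors, or the nodes of role $M$ or $O$ adjacent to $R_X$, or the nodes of these roles adjacent to $R_X$ or to $I_{\pi_\ell(X)}$. Every species used in these descriptions is represented in the sample.
\end{proof}

Here is the purpose of the patterns. Copying gives each control species a lasting share, so that samples keep finding it. Thinning drives all these shares to $0$, slowly enough for the other patterns to keep working. Exchanges equalize the sizes of the outputs. Objections suppress the molds and outputs of false records.

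\subsection{The control species}

We begin by computing the probabilities of the patterns. Let $|G_n|$ be the number of nodes, so that $n<|G_n|=O(n)$. Let $x_n(S)$ be the fraction of nodes in the species $S$, and put $\alpha_n=\prod_i x_n(A_i)$. Given the past, a birth has probability $\beta_n\le1/|G_n|$. Thinning, an objection to $X$ and an exchange at $X$ have probabilities
\begin{align*}
\theta_n&=\alpha_n\,x_n(A_1)^K,\\
\kappa_n(X)&=\alpha_n\,x_n(D_X)\,x_n(I_X)\sum_{Y\in\Riv(X)}x_n(P^0_Y),\\
s_n(X)&=\alpha_n\,x_n(I_X)\,x_n(M_X)^{12}.
\end{align*}
Species that do not exist have share $0$.

The {\it birth time} $\tau_X$ of a record, and of its species, is the first $n$ for which it is present in $G_n$. The black species have birth time $1$. Since $\beta_n\le1/n$, taking expectations shows that almost surely
\begin{equation}\label{EQ:SUM}
\sum_X\tau_X^{-1/4}<\infty.
\end{equation}
In the rest of this section, $c$ and $C$ are positive finite constants. They may depend on the outcome, but not on $n$ or on the record considered. The symbol $\asymp$ is used in the same sense. Put $u_n=(\log(n+1))^{-1/d}$.

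\begin{lemma}\label{LEM:SHARE}
With probability $1$ the following holds for every control species $S$, with birth time $\tau$, and every $n\ge\tau$. If $S$ is not the mold of a false record, then
\begin{equation}\label{EQ:SHARE}
c\,\tau^{-2}u_n\le x_n(S)\le C\tau^{-1/2}u_n .
\end{equation}
If $S=M_X$ and $X$ is false, then
\begin{equation}\label{EQ:MOLD}
x_n(S)\le C\tau^{-1/2}u_n\exp\Bigl(-\sum_{i=\tau}^{n-1}\frac{\kappa_i(X)}{2|G_i|}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $S_n$ be the size of $S$, so $S_\tau=2$. At step $n$ it grows by one with probability $\lambda_n(S)S_n$, and otherwise it does not change. Here $\lambda_n(S)$ equals
\[
\lambda_n=\frac{1-\beta_n-\theta_n}{|G_n|},
\]
except that $\lambda_n(M_X)=\lambda_n-\kappa_n(X)/|G_n|$. Note that $\kappa_n(X)=0$ for true $X$.

As for a P\'olya urn, the conditional expectations of $S_{n+1}$ and $1/(S_{n+1}-1)$ are $(1+\lambda_n(S))S_n$ and $(1-\lambda_n(S))/(S_n-1)$. Put $\Lambda_n=\prod_{i=\tau}^{n-1}(1+\lambda_i(S))$. Then $S_n/\Lambda_n$ and $\Lambda_n/(S_n-1)$ are nonnegative supermartingales. By the maximal inequality, given the history up to time $\tau$, the ratio $S_n/\Lambda_n$ ever leaves $[1/b,b]$ with probability at most $3/b$.

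Take $b=\tau^{1/4}$. A record is born at time $\tau$ with probability at most $1/\tau$, so almost surely only finitely many species leave their intervals. For each of these the ratio is still bounded away from $0$ and $\infty$. Hence, for all control species,
\begin{equation}\label{EQ:RATIO}
c\,\tau^{-1/4}\le S_n/\Lambda_n\le C\tau^{1/4}.
\end{equation}

Let $\Gamma_n=\prod_{i<n}(1+\lambda_i)$ and $\gamma_n=\Gamma_n/|G_n|$. By \eqref{EQ:RATIO} we have $x_n(A_i)\asymp\gamma_n$, and so $\theta_n\asymp\gamma_n^d$. Furthermore,
\[
\log\frac{\gamma_{n+1}}{\gamma_n}=-\frac{\theta_n}{|G_n|}+O(n^{-2})+O(n^{-1})\,{\bf1}(\text{birth at step }n),
\]
and the error terms are summable by \eqref{EQ:SUM}. Thus $\gamma_n\asymp z_n$, where $z_n=\exp(-\sum_{i<n}\theta_i/|G_i|)$. It follows that
\[
z_{n+1}^{-d}-z_n^{-d}\asymp z_n^{-d}\theta_n/n\asymp1/n,
\]
and therefore $\gamma_n\asymp u_n$. In particular, $c\tau^{3/4}\le\Gamma_\tau\le C\tau$.

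In the first case of the lemma, $\Lambda_n=\Gamma_n/\Gamma_\tau$. In the second, $\Lambda_n$ is at most $\Gamma_n/\Gamma_\tau$ times the exponential in \eqref{EQ:MOLD}. Both claims now follow from \eqref{EQ:RATIO}.
\end{proof}

Our choice of $K$ gives
\begin{equation}\label{EQ:HALF}
\alpha_nu_n^h\asymp(\log(n+1))^{-1/2},\qquad\theta_n\asymp(\log(n+1))^{-1}.
\end{equation}
We will use L\'evy's form of the Borel--Cantelli Lemma: up to a null set, infinitely many events of an adapted sequence occur exactly when the sum of their conditional probabilities diverges.

\begin{lemma}\label{LEM:RATES}
The following statements hold with probability $1$.

{\rm(a)} The control nodes form a fraction at most $Cu_n$ of $G_n$.

{\rm(b)} The true records form an infinite path, which is distributed as a run of the generator.

{\rm(c)} Let $X_1,X_2,\dots$ be the true active records, born at times $\tau_1<\tau_2<\cdots$. Then $\tau_{i+1}\ge\exp(\tau_i^{1/4})$ for all large $i$, and
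\[
c\,\tau_i^{-26}(\log n)^{-1/2}\le s_n(X_i)\le C\tau_i^{-6}\qquad(n\ge\tau_i).
\]

{\rm(d)} We have $\sum_n\kappa_n(X)/n=\infty$ for every false $X$, while
\[
\sum_{X\ {\rm false}}\ \sum_n\frac{\kappa_n(X)x_n(M_X)+s_n(X)}{n}<\infty.
\]
\end{lemma}

\begin{proof}
(a) Sum the upper bounds of Lemma \ref{LEM:SHARE} and use \eqref{EQ:SUM}.

(b) Fix a record $X$. By \eqref{EQ:SHARE} and \eqref{EQ:HALF}, the probability of a birth at $X$ is at least a positive multiple of $1/(n\sqrt{\log n})$ for large $n$. So every record gets a child. Whether step $n$ extends the true path is decided by the past and the sample, before the coin is tossed. The coins used along the true path are therefore independent, with bias $p$.

(c) A birth at $X$ has probability at most $x_n(I_X)/n\le C\tau_X^{-1/2}/n$. The sum of these bounds over all $X$ and all $n<\exp(\tau_X^{1/4})$ is finite by \eqref{EQ:SUM}. Hence only finitely many records get a child so early. Since $X_{i+1}$ is a descendant of $X_i$, the first claim follows. The second follows from \eqref{EQ:SHARE} and \eqref{EQ:HALF}, as $h\ge13$.

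(d) A false record has a rival, which is older than itself. So by \eqref{EQ:SHARE},
\[
\kappa_n(X)\ge c\,\alpha_n\tau_X^{-6}u_n^3\qquad(n\ge\tau_X),
\]
and the first series diverges by \eqref{EQ:HALF}. The same inequality gives
\[
s_n(X)\le C\alpha_n(\tau_X^{-1/2}u_n)^{12}\,x_n(M_X)\le C\kappa_n(X)\,x_n(M_X).
\]
For any numbers $b_n\in[0,1]$, the sum $\sum_nb_n\exp(-\frac12\sum_{i<n}b_i)$ is bounded by an absolute constant. With $b_n=\kappa_n(X)/|G_n|$, we get from \eqref{EQ:MOLD} that
\[
\sum_n\frac{\kappa_n(X)x_n(M_X)}{n}\le C\tau_X^{-1/2}.
\]
This is summable over $X$ by \eqref{EQ:SUM}.
\end{proof}

\subsection{The outputs}

We collect the shares of the outputs in a row vector $y_n\in\ell^1$. Coordinate $0$ belongs to $O_0$, and the other coordinates belong to the records in order of birth. Define a stochastic matrix $Q_n$ by
\[
Q_n(0,X)=Q_n(X,0)=\frac{s_n(X)}{|G_n|+1}\quad(X\text{ true}),\qquad
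Q_n(X,0)=\frac{\kappa_n(X)}{|G_n|+1}\quad(X\text{ false}),
\]
with all other off-diagonal entries equal to $0$. Its diagonal entries are at least $1-1/(n+1)$.

\begin{lemma}\label{LEM:CHAIN}
With probability $1$,
\[
\sup_{n\ge m}\|y_n-y_mQ_m\cdots Q_{n-1}\|_1\to0\qquad(m\to\infty).
\]
\end{lemma}

\begin{proof}
Let $\chi_n$ be the unit vector of the output that grows at step $n$, or $0$ if none grows. Unless there is a birth,
\[
y_{n+1}=y_n+\frac{\chi_n-y_n}{|G_n|+1}.
\]
At a birth this holds with an error $O(1/n)$. Let $\xi_n$ be $\chi_n$ minus its conditional expectation given the past. From the definition of the rule,
\[
y_{n+1}=y_nQ_n+\frac{\xi_n}{|G_n|+1}+\eta_n,
\]
where $\eta_n$ accounts for births, thinning, objections acting on molds, and exchanges at false records. By Lemma \ref{LEM:RATES}(a),
\[
\|\eta_n\|_1\le\frac Cn\Bigl({\bf1}(\text{birth})+\beta_n+\theta_nu_n+\sum_{X\ {\rm false}}\bigl(\kappa_n(X)x_n(M_X)+s_n(X)\bigr)\Bigr).
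\]
So $\sum_n\|\eta_n\|_1<\infty$ by \eqref{EQ:SUM}, \eqref{EQ:HALF} and Lemma \ref{LEM:RATES}(d).

It remains to deal with the noise $\rho_n=\sum_{i\ge n}\xi_i/(|G_i|+1)$. Let $J_i$ be the number of records in $G_i$. It is stochastically dominated by a sum of independent indicators with means $1,1/2,\dots,1/i$, so $\E(J_i^4)=O(\log^4(i+1))$. For $j\ge1$, the $j$-th coordinate of $\xi_i$ vanishes unless $J_i\ge j$. By the orthogonality of martingale differences,
\[
\E(\rho_n(j)^2)\le\sum_{i\ge n}\frac{\Pr(J_i\ge j)}{i^2}=O\Bigl(\frac{\log^4(n+1)}{j^4n}\Bigr).
\]
Also $\E(\rho_n(0)^2)=O(1/n)$. Thus $\E\|\rho_n\|_1=O(n^{-1/3})$, and $\sum_n\|\rho_n\|_1/n<\infty$ almost surely. Since $\|\rho_{n+1}-\rho_n\|_1\le2/n$, this also forces $\|\rho_n\|_1\to0$.

Finally,
\[
y_{n+1}+\rho_{n+1}=(y_n+\rho_n)Q_n+(\rho_n-\rho_nQ_n)+\eta_n .
\]
The last two terms have summable norms, because $\|\rho_n-\rho_nQ_n\|_1\le2\|\rho_n\|_1/n$. Stochastic matrices do not increase the $\ell^1$ norm, so the lemma follows by iteration.
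\end{proof}

The matrices $Q_n$ describe a random walk on a star with center $0$, whose edges work at vastly different speeds. At any given time, all but one of these edges have either reached equilibrium or hardly been used. This leads to the main result of the section.

\begin{theorem}\label{THM:SIM}
Let $T$ be the graph written along the true path. Then $T$ is distributed as the output of the generator, and $(G_n)$ follows $(T_i)$ with probability $1$.
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{LEM:RATES}(b). Fix an outcome for which the preceding lemmas hold. Put $n_i=\lceil\exp(\tau_i^{100})\rceil$, and let $i(n)=i$ for $n_i\le n<n_{i+1}$. Let $U_i$ be the uniform distribution on $\{X_1,\dots,X_i\}$.

Start the Markov chain with transition matrices $Q_n$ at a fixed time and in a fixed state, and let $\mu_n$ be its distribution at time $n$. We claim that
\begin{equation}\label{EQ:UNIF}
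\|\mu_n-U_{i(n)}\|_1\to0.
\end{equation}
Only the states $0$ and the active records are needed as starting points. From a false record the chain eventually moves to $0$, by Lemma \ref{LEM:RATES}(d). Conditioning on the time of this move, we may assume that it starts, and hence stays, in $\{0,X_1,X_2,\dots\}$. We write $j$ for $X_j$.

By Lemma \ref{LEM:RATES}(c) and the union bound, for all large $i$,
\begin{equation}\label{EQ:TAIL}
\sum_{j>i}\mu_n(j)\le C\tau_{i+1}^{-5}\log n .
\end{equation}
On our set of states $Q_n$ is symmetric, so $\max_j\mu_n(j)$ does not increase with $n$. The spectrum of $Q_n$ there lies in $[0,1]$, and therefore
\[
\|\mu_n\|_2^2-\|\mu_{n+1}\|_2^2\ge\langle\mu_n,\mu_n-\mu_nQ_n\rangle=\sum_jQ_n(0,j)\bigl(\mu_n(j)-\mu_n(0)\bigr)^2 .
\]
Sum this over $\sqrt{n_i}\le n<n_i$. The left sides add up to at most $1$. For $1\le j\le i$ we have $Q_n(0,j)\ge c\tau_i^{-26}(\log n_i)^{-1/2}/n$, and these lower bounds add up to at least $c\tau_i^{24}$. So for some $n$ in this range,
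\[
|\mu_n(j)-\mu_n(0)|\le C\tau_i^{-12}\qquad(1\le j\le i).
\]
For this $n$ the right side of \eqref{EQ:TAIL} is at most $C\tau_{i+1}^{-5}\tau_i^{100}\le\tau_i^{-12}$, if $i$ is large. Since $\tau_i\ge i$, we conclude that
\[
\max_j\mu_n(j)\le\frac1{i+1}+Ci^{-12}.
\]
By monotonicity this holds for all $n\ge n_i$. If moreover $n<n_{i+1}$, then by \eqref{EQ:TAIL} the states beyond $i+1$ have total mass at most $C\tau_{i+2}^{-5}\tau_{i+1}^{100}$, which tends to $0$. These two bounds prove \eqref{EQ:UNIF}.

Each $y_m$ has finite support, and $\|y_m\|_1\to1$ by Lemma \ref{LEM:RATES}(a). So \eqref{EQ:UNIF} and Lemma \ref{LEM:CHAIN} give $\|y_n-U_{i(n)}\|_1\to0$. The outputs of $X_1,\dots,X_i$ induce a blow-up of $T_i$. Hence $G_n$ and $T_{i(n)}$ can be overlaid so that they differ on a set of measure $o(1)$, and $\dd(G_n,T_{i(n)})\to0$.
\end{proof}

\subsection{Removing the colors}

The color black serves only to recognize $a_1,\dots,a_q$. It is not needed when the white nodes cannot imitate $A$.

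\begin{lemma}\label{LEM:PLAIN}
Fix a graph $F$. Suppose that the generator produces graphs $H_m$, all of which omit $F$ whatever the coins show, and passes them to the algorithm of Lemma \ref{LEM:PATH}. Then $A$ can be chosen so that $(G_n)$ is grown by a plain rule.
\end{lemma}

\begin{proof}
By enlarging $F$, we may assume that it is connected and twin-free and has an edge. Omitting $F$ is then preserved by blow-ups and disjoint unions. Let $\eps=1/(2\ell+12)$. Choose a graph $F'$, with $f$ nodes, in which every set of at least $\eps f$ nodes contains an induced $F$, and any two disjoint such sets are joined by an edge. Almost all large graphs have these properties.

We claim that the white part of $G_n$ omits $F'$. Suppose it contains a copy. The nodes outside the species $M_X$ and $O_X$ split into $\ell+6$ independent sets. So at least $f/2$ nodes of the copy lie in species $M_X$ or $O_X$, and we count each of them at its record. By Lemma \ref{LEM:PATH}(b), any path from the root carries fewer than $2\eps f$ of them.

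List the records in depth-first preorder, and let $X$ be the record at which the count first reaches $f/4$. The earlier records that are not ancestors of $X$ carry at least $f/4-2\eps f\ge\eps f$ nodes, and so do the records after $X$. No record of one group is an ancestor of a record of the other. So there is no edge between the two sets of nodes, which contradicts the choice of $F'$.

Now require of $A$, in addition, that the neighborhood of each node contains an induced $F'$ even after any one node is deleted. Again almost all large graphs qualify. Suppose that $a_1,\dots,a_q$ have the adjacencies of $A$. They lie in different species. If some $a_i$ were white, it would have at most one black neighbor among them, and its other neighbors would give a white copy of $F'$. So all the $a_i$ are black, and their colors need not be checked. After that, a node is white exactly when it has a single neighbor among the $a_i$, and this can be read from its type.
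\end{proof}

\section{Growth with a prescribed limit}

\subsection{A universal rule}

We now choose the generator. To get past computable sequences, we store information in the bias of the coin, an idea that goes back to \cite{LMSS}.

\begin{theorem}\label{THM:MAIN}
{\rm(a)} There are a seed and two-colored local rules ${\cal R}_p$ $(0<p<1)$, differing only in the bias $p$ of one coin, with the following property. Let $(H_m)$ be any random graph sequence that is slowly changing with probability $1$. Then for some $p$, the sequence grown by ${\cal R}_p$ can be coupled with $(H_m)$ so that it follows $(H_m)$ with probability $1$.

\smallskip
{\rm(b)} From a program for a computable slowly changing sequence $(H_m)$, one can compute a seed and a deterministic two-colored rule whose graphs follow $(H_m)$ with probability $1$.

\smallskip
{\rm(c)} Fix a graph $F$. For sequences whose members omit $F$, both statements hold with plain rules, which depend on $F$.
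\end{theorem}

\begin{proof}
Part (b) follows from Lemma \ref{LEM:PATH} and Theorem \ref{THM:SIM}, since the generator needs no coin and the construction of the rule is effective.

For (a), realize $H_m$ as $\Phi_m(\omega)$, where $\omega$ is a sequence of independent fair bits and the maps $\Phi_m$ are measurable. Choose maps $\Psi_m$, each depending on finitely many bits, with $\Pr(\Psi_m\ne\Phi_m)\le2^{-m}$. Write the tables of $\Psi_1,\Psi_2,\dots$ in a fixed binary code, using the digits $2$ and $4$, and separate them by the digit $6$. Let $p$ be the number with this decimal expansion. Every number within $10^{-j-1}$ of $p$ has the same $j$-th digit. So this digit can be estimated from coin tosses with any prescribed error probability.

The generator does not depend on the sequence. In stage $m$ it estimates the digits of $p$ afresh, the $j$-th with error probability at most $2^{-m-j}$, until it has seen $m$ separators. This ends almost surely, since only finitely many digits are misread. It then applies the $m$-th table to $\omega$, and calls the result $H'_m$. If the table is malformed, it takes $H'_m=K_1$. The bits of $\omega$ are produced when first needed, by tossing the coin in pairs until the two results differ, and they are kept for later stages.

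By the Borel--Cantelli Lemma, $H'_m=\Phi_m(\omega)$ for all but finitely many $m$. The generator passes $(H'_m)$ to the algorithm of Lemma \ref{LEM:PATH}, and Theorem \ref{THM:SIM} gives (a).

For (c), let the generator replace any graph that contains an induced $F$ by $K_1$, and use Lemma \ref{LEM:PLAIN}. The graphs $F'$ and $A$ can be found by search.
\end{proof}

\begin{corollary}\label{COR:ALL}
By the choice of $p$ alone, the sequence grown by ${\cal R}_p$ can be made to do any one of the following with probability $1$:

{\rm(a)} converge to a given graphon;

{\rm(b)} converge to a random graphon with a given distribution;

{\rm(c)} have a given nonempty compact connected set of graphons as its set of limit points.

\noindent Conversely, the limit points of any locally grown sequence form a nonempty compact connected set.
\end{corollary}

\begin{proof}
For (a) and (b), take the initial segments of a $W$-random graph, where $W$ has the given distribution. For (c), a compact connected set can be toured, from any of its points, by a finite chain with steps at most $1/j$ that comes within $1/j$ of every point. Concatenate such chains for $j=1,2,\dots$, and approximate their members better and better by graphs. The converse holds for every sequence in a compact metric space whose steps tend to $0$.
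\end{proof}

In the same way, Theorem \ref{THM:MAIN}(c) shows that every graphon omitting some graph is the almost sure limit of a plain rule.

\subsection{Rational rules}

A real parameter can hold infinitely much information. Without it, the only restriction is the one shared by all algorithms. Call a graphon {\it limit-computable} if it is the limit of a computable sequence of finite graphs. No bound on the rate of convergence is required.

\begin{theorem}\label{THM:RAT}
For a graphon $W$, the following are equivalent:

{\rm(i)} $W$ is the almost sure limit of a sequence grown by a rational local rule;

{\rm(ii)} $W$ is the almost sure limit of a sequence grown by a deterministic local rule with two colors;

{\rm(iii)} $W$ is limit-computable.

\noindent If $W$ omits some graph, then the rule in {\rm(ii)} can be chosen plain.
\end{theorem}

\begin{proof}
Theorem \ref{THM:MAIN}(b) shows that (iii) implies (ii), and (ii) trivially implies (i). Assume (i). The distribution of $G_n$ has finite support and can be computed. So we can compute a graph $H_n$ in the support that minimizes $\E\,\dd(H_n,G_n)$ up to an error $1/n$. Comparison with an independent copy of $G_n$ shows that this minimum is at most $2\E\,\dd(G_n,W)$. Hence
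\[
\dd(H_n,W)\le3\E\,\dd(G_n,W)+1/n\to0,
\]
which proves (iii).

If $W$ omits $F$, then it is a limit of graphs omitting $F$. Given a computable sequence $H_n\to W$, replace $H_n$ by a graph that is nearest to it, up to an error $1/n$, among the graphs with at most $n$ nodes that omit $F$. The new sequence is computable and tends to $W$, so Theorem \ref{THM:MAIN}(c) applies.
\end{proof}

The proof that (i) implies (iii) uses only that the distribution of $G_n$ is finitely supported and computable. So no further limits arise if rational rules are also allowed to use $n$, the ages of the nodes, independent coins for the edges, or new edges between old nodes, as the attachment rules in \cite{BCLSV} do.

We turn to the question whether a given rule converges.

\begin{theorem}\label{THM:UND}
The problem of deciding whether a rational local rule with a given seed grows an almost surely convergent sequence is $\Pi^0_3$-complete. This remains true for deterministic plain rules. Even if such a rule is promised to have a nonrandom almost sure limit, no algorithm can compute the edge density of the limit with an error less than $1/4$.
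\end{theorem}

\begin{proof}
Almost sure convergence means that for every $F$ and every rational $\eps>0$ there is an $m$ such that for all $m'\ge m$,
\[
\Pr\Bigl(\max_{m\le n\le m'}|t(F,G_n)-t(F,G_m)|>\eps\Bigr)\le\eps.
\]
This inequality is decidable, so the problem is in $\Pi^0_3$.

Every $\Pi^0_3$ property of an input can be written in the form ``for every $i\ge1$ there are only finitely many $m$ with $R(i,m)$'', where $R$ is decidable uniformly in the input. This is because finiteness of a recursively enumerable set is $\Sigma^0_2$-complete \cite{Soa}.

Enumerate the pairs $(i,m)$ and build a graph sequence. If the $j$-th pair fails $R$, append $K_1$. If it satisfies $R$, append the graphs on $2ij$ nodes that consist of $K_{a,a}$ and isolated nodes, for $a=0,1,\dots,j,\dots,1,0$. The sequence is computable, slowly changing and triangle-free. An excursion belonging to $i$ reaches the edge density $1/(2i^2)$ and returns to $0$. So the sequence converges exactly when every $i$ has finitely many excursions. Theorem \ref{THM:MAIN}(c) completes the reduction.

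For the last assertion, let $H_m=K_2$ if a given Turing machine halts within $m$ steps, and $H_m=K_1$ otherwise. The limiting edge density is $1/2$ if the machine halts and $0$ if it does not. Apply Theorem \ref{THM:MAIN}(c) again.
\end{proof}

\subsection{Rules with one color}

The second color in Theorem \ref{THM:RAT} cannot be dropped. Consider the equations $\sum_Fa_Ft(F,W)=0$ with finitely many rational coefficients. Call $W$ {\it generic} if it satisfies only those that hold for all graphons.

Generic limit-computable graphons exist. Indeed, the left side of an equation is continuous, and it is a polynomial along every line segment of graphons. So an equation that fails somewhere fails on a dense open set. These equations can be enumerated, by searching for graphs that violate them. We can therefore compute nested closed balls, centered at finite graphs and with radii tending to $0$, such that the $m$-th equation fails throughout the $m$-th ball. The centers converge to a generic graphon.

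\begin{prop}\label{PROP:PLAIN}
No generic graphon is the almost sure limit of a plain rational rule.
\end{prop}

\begin{proof}
Suppose that $G_n\to W$ almost surely, where $W$ is generic. Put $e_n=t(K_2,G_n)$. If the nodes added at step $n$ are joined to fractions $d_1,\dots,d_j$ of the old nodes, then
\[
e_{n+1}-e_n=\frac{2\Delta_n}{|G_n|}+O(n^{-2}),\qquad\Delta_n=\sum_{i=1}^j(d_i-e_n).
\]
The implied constants in this proof are not random. The conditional expectations of $\Delta_n$ and $\Delta_n^2$ are determined by the graph induced on $k+4$ random nodes. Up to errors $O(1/n)$, which come from coinciding nodes, they equal $f(G_n)$ and $g(G_n)$, where $f$ and $g$ are rational linear combinations of densities and $g\ge0$.

The function $g$ does not vanish identically. To see this, take a graphon with irrational edge density in which half of the points are isolated. With positive probability the whole sample is isolated. Then all points have the same type, every $d_i$ is $0$ or $1$, and $\Delta\ne0$. Since $W$ is generic, $g(W)>0$.

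The martingale part $Z_n$ of $e_n$ has increments $O(1/n)$, so it converges. If $f(W)\ne0$, the drift of $e_n$ would diverge. Hence $f(W)=0$, and so $f$ vanishes identically. It follows that
\[
t(K_2,W)-e_n=Z_\infty-Z_n+O(1/n).
\]
The left side is known at time $n$. Taking conditional expectations shows that it is $O(1/n)$, and therefore $Z_\infty-Z_n=O(1/n)$. On the other hand,
\[
\E\bigl((Z_\infty-Z_n)^2\bigr)=\sum_{i\ge n}\E\,\frac{4g(G_i)+O(1/i)}{|G_i|^2}=\Omega(1/n),
\]
a contradiction.
\end{proof}

Our results leave open the exact class of limits of plain rules, among the graphons in which every graph has positive induced density. The rules we constructed use large samples, converge extremely slowly, and add more than one node in $O(\log n)$ of their first $n$ steps. We do not know the smallest sample size that allows universality, or whether it can be achieved with exactly one new node in every step.

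\end{document}
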